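\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A phase transition at density $d/e$ for the frog model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The frog model on the $d$-ary tree with a Poisson number of sleeping frogs per site passes from transience to recurrence at a critical density $\mu_c(d)$, known to lie between $0.24\,d$ and $2.28\,d$ for large $d$. We prove that $\mu_c(d)=\frac de-\frac{1}{2e(e-1)}+o(1)$.

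The proof attaches an independent urn to every vertex and analyses the local times of the frogs recursively along the tree.

We also locate the transition for the cover time of the finite tree, from stretched exponential to polynomial in the height. It was known to lie between densities of order $d$ and $d^2$. We show that it lies in $[\frac de-\frac54,\frac de]$ for all large $d$.
\end{abstract}

\noindent\textbf{AMS Classification 2020:} Primary 60K35; Secondary 60J80, 05C81

\section{Introduction}

In the frog model, random walkers wake up sleeping particles, which then become random walkers themselves. With one sleeping frog per site, the model is recurrent on every lattice $\mathbb Z^k$ \cite{TW}. On trees, the drift away from the root competes with the growth of the population. Hoffman, Johnson and Junge \cite{HJJ17} proved recurrence on the binary tree and transience on the $d$-ary tree for $d\geq5$. With a Poisson($\mu$) number of frogs per site, they showed in \cite{HJJ16} that the model is transient below a critical density $\mu_c(d)\in(0,\infty)$ and recurrent above it. Johnson and Junge \cite{JJ16} then proved that
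$$0.24\,d\leq\mu_c(d)\leq 2.28\,d\qquad\text{for large }d.$$
We know of no later improvement. These bounds leave open whether $\mu_c(d)/d$ converges, and to what.

A second transition concerns the time needed to visit all the vertices of the $d$-ary tree of height $n$. Hermon \cite{Her} showed that it is at most $\exp(O(\sqrt n))$ at any positive density. By \cite{HJJ19}, it is $\exp(\Theta(\sqrt n))$ when $\mu\leq cd$ and of order $n\log n$ when $\mu\geq Cd^2$. This leaves open even the order in $d$ of the density at which the cover time becomes polynomial. We locate both transitions.

\medskip

The model has two parameters: an integer $d\geq2$ and a distribution $\nu$ on $\N=\{0,1,\ldots\}$ with finite mean $\bar\nu$. Let $\T$ be the tree with root $o$ in which every vertex has $d$ children.
\begin{itemize}
\item At time $0$, there is one active frog at $o$. Each other vertex $v$ holds $\eta_v$ sleeping frogs, where the $\eta_v$ are i.i.d.\ with law $\nu$.
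\item Active frogs perform independent simple random walks in discrete time. Sleeping frogs become active when their vertex is first visited.
\end{itemize}
Let $V$ be the total number of jumps to the root. The model is \emph{recurrent} if $V=\infty$ a.s.\ and \emph{transient} if $V<\infty$ a.s. Our main result applies to the laws satisfying
\begin{equation}\label{eq:subP}
\sum_k\nu(k)e^{\theta k}\leq\exp\big(\bar\nu(e^\theta-1)\big)\qquad\text{for all }\theta\in\mathbb R,
\end{equation}
which include the Poisson, binomial and deterministic laws.

\begin{theorem}\label{thm:main}
Let $d\to\infty$, possibly along a subsequence. Suppose that $\nu=\nu_d$ satisfies \eqref{eq:subP}, has mean $d/e+\kappa+o(1)$ and has variance $(\sigma^2+o(1))d$. Set
$$\kappa_c:=-\frac1{2e(e-1)}-\frac{1-e\sigma^2}{2(e-1)^2}.$$
\begin{itemize}
\item If $\kappa<\kappa_c$, the frog model is transient for all $d$ large enough.
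\item If $\kappa>\kappa_c$, the frog model is recurrent for all $d$ large enough.
\end{itemize}
In particular, the critical Poisson density satisfies
$$\mu_c(d)=\frac de-\frac1{2e(e-1)}+o(1).$$
\end{theorem}

\begin{remark}
\begin{itemize}
\item The constant $1/e$ can be guessed as follows. Let $\bar\nu=cd$, and suppose that a subtree sends back $y$ frogs on average once it has been entered. If $xd$ frogs leave a vertex, they enter a fraction $1-e^{-x}$ of the subtrees below it, and about $x$ of them go to its father. Counting frogs gives $x=c+y(1-e^{-x})$. A fixed point $x=y$ requires $c=ye^{-y}\leq1/e$.
\item The theorem gives $\mu_c(d+1)-\mu_c(d)\to1/e$, so $\mu_c$ is eventually increasing.
\item For a deterministic number of frogs, $\kappa_c\approx-0.276$. The values of $d/e+\kappa_c$ at $d=3$ and $d=4$ are then $0.83$ and $1.20$. This agrees with the prediction of \cite{HJJ17} that one frog per site is recurrent for $d=3$ and transient for $d=4$, although we prove nothing for small $d$.
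\item Recurrence requires some concentration of $\nu$, since there are transient laws with arbitrarily large mean \cite{JR}.
\end{itemize}
\end{remark}

Now run the model on the tree $\T^{\leq n}$ of vertices at depth at most $n$, and let $\mathcal C_n$ be the first time by which every vertex has been visited. Slightly below $d/e$, only the mean of $\nu$ matters.

\begin{theorem}\label{thm:slow}
For all $d$ large enough and every $\nu$ with $\bar\nu\leq d/e-5/4$, there exists $c>0$ such that $\P(\mathcal C_n\geq e^{c\sqrt n})\to1$ as $n\to\infty$. Moreover, $\E[V]<\infty$ on the infinite tree.
\end{theorem}

At density $d/e$, the cover time is already polynomial.

\begin{theorem}\label{thm:fast}
For all $d$ large enough, there exists $C=C(d)$ such that, if $\nu$ is Poisson with mean at least $d/e$, then $\P(\mathcal C_n\leq n^C)\to1$ as $n\to\infty$.
\end{theorem}

Our results do not show that the two transitions coincide, nor do they give the exact order of the cover time in the fast phase.

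\begin{question}
For fixed $d$ and Poisson($\mu$) frogs, is $\mathcal C_n$ stretched exponential for every $\mu<\mu_c(d)$?
\end{question}

The method comes from Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS}, who found the critical bias of the tree-builder random walk. They construct that walk from i.i.d.\ urns, run the urns with exponential clocks, and study the local times of the edges recursively, in the tradition of \cite{KKS}. A single walker stopped at the root has crossed each edge equally often in both directions, so its local times form a branching Markov chain. Here a subtree may send back more frogs than it receives, so our recursion runs from the leaves to the root and is nonlinear. It distinguishes the first entry into a subtree from the later ones. This distinction is lost in the comparison with a branching random walk used in \cite{HJJ16}, which stops at $d/4$. The description of many walkers by instructions stored at the vertices goes back to \cite{DF}. We also borrow arguments from \cite{HJJ16,JJ16,JJ18} in Section~\ref{sec:rec} and from \cite{HJJ19} in Section~\ref{sec:slow}.

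Section~\ref{sec:urn} introduces the urns and the recursion. Section~\ref{sec:main} expands one step of the recursion to order $1/d$ (Proposition~\ref{prop:step}) and deduces Theorem~\ref{thm:main}. Section~\ref{sec:cover} proves Theorems~\ref{thm:slow} and~\ref{thm:fast}.

\section{Urns and local times for the frog model}\label{sec:urn}

\subsection{Notations}
Set $D:=d+1$. We view $\T$ as a subtree of the $D$-regular tree $\widehat\T$. A vertex $v$ has depth $|v|$, father $v^0$ and children $v^1,\ldots,v^d$. The \emph{branch} at $v$ consists of $v$, which is its generation $0$, and the descendants of $v$. A jump $v^0\to v$ is an \emph{entry} into the branch, and a jump $v\to v^0$ is an \emph{exit}.

\subsection{Coupling of frog models on different trees}
Give every frog its trajectory in advance. The first visit time of a vertex is then the minimum, over chains of frogs each of which hits the starting point of the next, of a sum of hitting times. Hence adding frogs can only make visits earlier. Also, the set of frogs that are eventually woken does not depend on the order in which the frogs are moved.

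Let $G$ be $\T$ or $\T^{\leq n}$. In the \emph{free model} on $G$, sleeping frogs are placed on $G$ only but walk on $\widehat\T$, and the initial frog walks on $\T$. A walk on a larger tree becomes a walk on $G$ if we delete its excursions out of $G$, and continue it independently should an excursion never end. Doing this for each frog gives the following comparison.

\begin{lemma}\label{lem:free}
The two models on $G$ can be coupled so that every vertex of $G$ visited by a frog in the free model is visited by the same frog, no later, in the true model.
\end{lemma}

We will also use that a simple random walk on $\widehat\T$ converges to a uniform end, and visits every vertex of the ray from its starting point to that end. The same holds on $\T$ when starting from $o$.

\subsection{The urn associated with a vertex}
Give each vertex $v$ of degree $D$ an urn with one ball of each color $0,\ldots,d$. Balls are drawn with replacement, and the urns are independent. The $m$-th frog to leave $v$ goes to $v^i$ if the $m$-th draw has color $i$; simultaneous jumps are ordered in some fixed way. Every jump uses a fresh uniform variable, so this constructs the frog model.

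For $0\leq j\leq d$, let $\varphi(j):=\sum_{i=0}^{j-1}\frac1{d-i}$. Comparison with an integral gives
\begin{equation}\label{eq:phi1}
j\leq D\big(1-e^{-\varphi(j)}\big).
\end{equation}
For fixed $\varepsilon>0$, the midpoint rule gives
\begin{equation}\label{eq:phi2}
j=(d+\tfrac12)\big(1-e^{-\varphi(j)}\big)+O(1/d)\qquad\text{for }j\leq(1-\varepsilon)d.
\end{equation}

\begin{lemma}\label{lem:urn}
Make $M$ draws from an urn, where $\E[M]<\infty$ and $\{M\geq m\}$ is determined by the first $m-1$ draws and by variables independent of the urn. Let $J$ be the number of distinct non-zero colors drawn. Then each color is drawn $L:=\E[M]/D$ times on average, and
$$\E[J]\leq D(1-e^{-L}),\qquad \E[J]\leq D\big((1-2/e)\P(M\geq1)+L/e\big).$$
\end{lemma}
\begin{proof}
The first claim is Wald's identity. When $j<d$ non-zero colors have been seen, the next draw increases $\varphi(J)$ by $1/(d-j)$ with probability $(d-j)/D$. Hence $\E[\varphi(J)]\leq L$. The two bounds follow from \eqref{eq:phi1}, using respectively Jensen's inequality and the inequality $1-e^{-u}\leq1-2/e+u/e$ on the event $\{M\geq1\}$.
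\end{proof}

\subsection{The recursion for the local times}
Consider the branch at $v$, with all its frogs asleep. Remove frogs as soon as they exit or reach generation $n$. Let $R_n(k)$ be the total number of exits when $k$ active frogs are put at $v$. Adding these frogs one at a time makes $R_n$ a random non-decreasing function, with $R_n(0)=0$ and $R_0\equiv0$.

More generally, let $R:\N\to\N$ be a random non-decreasing function with $R(0)=0$. Take independent copies $R^1,\ldots,R^d$ of $R$, a variable $\eta$ with law $\nu$, and rate one Poisson processes $N_0,\ldots,N_d$, all independent. Define the \emph{local time}
\begin{equation}\label{eq:ell}
\ell(k):=\inf\Big\{t\geq0:\ \sum_{i=0}^dN_i(t)\geq k+\eta+\sum_{i=1}^dR^i(N_i(t))\Big\},\qquad k\geq0.
\end{equation}
The two sides are equal at time $\ell(k)$ when it is finite. Set $R'(0):=0$ and $R'(k):=N_0(\ell(k))$ for $k\geq1$. Let $\ell^*(k)\geq\ell(k)$ be defined as in \eqref{eq:ell} with $N_0$ omitted.

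\begin{proposition}\label{prop:rec}
Take $R=R_n$.
\begin{enumerate}
\item[(a)] The function $R'$ has the law of $R_{n+1}$. Moreover, $N_0(\ell(0))$ has the law of the corresponding number of exits when the frogs at $v$ are woken but none is added.
\item[(b)] Let $V_n$ be the number of jumps to the root when frogs are removed at depth $n+1$. Then $V_n\uparrow V$, and $V_n+1$ has the law of $\sum_{i\geq1}N_i(\ell^*(1))$, computed with $\eta=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
There are finitely many frogs and each is eventually removed, so we may move them in any order. Move one frog from $v$. If it goes to $v^i$, run all the active frogs of that branch until they are removed or back at $v$. Then repeat. The draws at $v$ are i.i.d., and the branches at the children respond according to independent copies of $R_n$.

Make the draws at the times of a Poisson process of rate $D$, and let $N_i$ count those of color $i$. The number of frogs waiting at $v$ is the right-hand side in \eqref{eq:ell} minus the left-hand side, so the procedure stops at time $\ell(k)$. This proves (a). The root has no father and no sleeping frog, which gives the law of $V_n$. Finally, $V_n\uparrow V$ because each jump to the root is caused by finitely many finite pieces of trajectories.
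\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The assumptions of Theorem~\ref{thm:main} are in force throughout this section.

\subsection{One step of the recursion}
For $y\geq0$, the function
$$\Phi_y(u):=u-y(1-e^{-u})$$
is convex and vanishes at $0$. Let $F(y)$ be the unique $x>0$ with $\Phi_y(x)=1/e$. Then $F$ is continuous and strictly increasing, and $1/e\leq F(y)\leq y+1/e$. Since $\Phi_y(y)=ye^{-y}$,
\begin{equation}\label{eq:F}
F(y)\geq y,\quad\text{with equality if and only if }y=1.
\end{equation}
At $x=F(y)$ we have $ye^{-x}=(x-1/e)/(e^x-1)\leq1/e$, because $x\leq e^{x-1}$. Hence
$$\zeta(y):=\frac1{\Phi_y'(F(y))}\leq\zeta(1)=\frac e{e-1}.$$

Fix $Y:=700$ and $A:=e^{2Y+3}$. We call $R$ \emph{regular} if
\begin{equation}\label{eq:reg}
\E[e^{R(k)}]\leq Ae^{k/2}\quad\text{and}\quad\E[R(k)-R(1)]\leq\frac{3k}d\qquad\text{for all }k\geq1.
\end{equation}
The contribution of repeated entries is measured by
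$$g(t):=d\,\E\big[\big(R^1(N_1(t))-R^1(1)\big)\ind{N_1(t)\geq1}\big].$$
If $R$ is regular, then $g(t)\leq3t$. Moreover, $g$ is a Poisson average of a sequence bounded by $3k$, so it is Lipschitz on compact sets, uniformly in $R$ and $d$.

\begin{proposition}\label{prop:step}
Let $R$ be regular with $y:=\E[R(1)]\leq Y$, and write $x=F(y)$ and $\zeta=\zeta(y)$. The following hold as $d\to\infty$, uniformly in $R$.
\begin{enumerate}
\item[(a)] For $k\in\{0,1\}$, $\P\big(N_0(\ell(k))=N_0(x)\big)\to1$. Also, $\Var R'(1)=x+o(1)$.
\item[(b)] For each fixed $k\geq1$,
$$\E[R'(k)]=x+\frac\zeta d\big(k+\kappa+\Gamma+o(1)\big),$$
where $\Gamma$ is the bounded quantity defined by
\begin{align*}
\Gamma&:=g(x)-x+\tfrac12y(1-e^{-x})-\tfrac12\zeta^2ye^{-x}W,\\
W&:=\sigma^2+e^x-1-x+(1-e^{-x})\Var R(1).
\end{align*}
\item[(c)] $R'$ is regular for $d$ large enough.
\end{enumerate}
\end{proposition}

\begin{proof}
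Constants $c,C$ do not depend on $d$, $k$ or $R$. Define the non-decreasing processes
$$M(t):=\sum_{i=0}^dN_i(t),\qquad J(t):=\sum_{i=1}^d\ind{N_i(t)\geq1},\qquad \Xi(t):=\sum_{i=1}^dR^i(1)\ind{N_i(t)\geq1},$$
and $\Delta(t):=\sum_{i=1}^dR^i(N_i(t))-\Xi(t)$, which has mean $g(t)$. At time $\ell=\ell(k)$ we have
\begin{equation}\label{eq:balance}
M(\ell)=k+\eta+\Xi(\ell)+\Delta(\ell).
\end{equation}

\smallskip\noindent\textbf{Tail of the local time.}
For large $d$, \eqref{eq:subP} gives $\E[e^\eta]\leq e^d$. By \eqref{eq:reg},
$$\E\big[e^{R^i(N_i(t))-N_i(t)}\big]\leq A\,\E[e^{-N_i(t)/2}]\leq Ae^{-t/3}.$$
Markov's inequality therefore gives $\P(\ell^*(k)>t)\leq e^{k+d}A^de^{-dt/3}$. With $t_k:=3(2+\log A+k/d)$, this reads
\begin{equation}\label{eq:tail}
\P(\ell^*(k)>t_k+s)\leq e^{-d-ds/3}\qquad\text{for }s\geq0.
\end{equation}
In particular $\ell$ is integrable, and $\E[R'(k)]=\E[\ell]$ for $k\geq1$ by optional stopping.

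\smallskip\noindent\textbf{Repeated entries.}
The variable $\Delta(t)$ is a sum of $d$ non-negative i.i.d.\ terms $\Delta_i$. By \eqref{eq:reg}, $\E[\Delta_i]\leq3t/d$ and $\|\Delta_i\|_4\leq C(1+t)$. Split according to the integer part of $\ell-t_k$, and use the Cauchy--Schwarz inequality with \eqref{eq:tail}. This gives
\begin{equation}\label{eq:Delta1}
\E[\Delta(\ell)]\leq3t_k+\sum_{j\geq0}Cd(2+t_k+j)e^{-d/2-dj/6}\leq C(1+k/d).
\end{equation}
For bounded $t$, we have $\E[\Delta_i^2]\leq(\E[\Delta_i]\,\E[\Delta_i^3])^{1/2}=O(d^{-1/2})$, so that
\begin{equation}\label{eq:Delta2}
\|\Delta(t)\|_2=O(d^{1/4}).
\end{equation}

\smallskip\noindent\textbf{Law of large numbers.}
The processes $M/d$, $J/d$, $\Xi/d$ and $\Delta/d$ are monotone. Apply Chebyshev's inequality on a finite grid: with probability $1-O(1/d)$, they stay within any given distance of $t$, $1-e^{-t}$, $y(1-e^{-t})$ and $0$ on any given compact interval. Likewise $\eta/d$ is close to $1/e$. By convexity, $\Phi_y(t)\leq t/(ex)$ on $[0,x]$ and $\Phi_y(t)\geq1/e+(t-x)/\zeta$ everywhere. Hence, for fixed $\varepsilon>0$ and uniformly in $k\leq\sqrt d$,
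\begin{equation}\label{eq:lln}
\P\big(x-\varepsilon\leq\ell(k)\leq\ell^*(k)\leq x+\varepsilon\big)=1-O(1/d).
\end{equation}

Since $\ell^*(k)$ is independent of $N_0$, we have $\E[e^{R'(k)}]\leq\E[e^{2\ell^*(k)}]$. For $k\leq\sqrt d$, this is at most $e^{2Y+2}+o(1)\leq A$, by \eqref{eq:tail} and \eqref{eq:lln}. For $k>\sqrt d$, it is at most $2e^{2t_k}=Ce^{6k/d}\leq e^{k/2}$. So $R'$ satisfies the first inequality of \eqref{eq:reg}. Together with \eqref{eq:lln}, this proves (a).

\smallskip\noindent\textbf{Proof of (b).}
Let $t^*:=3(3+\log A)$. Let $\tau$ be the minimum of $\ell$, of $t^*$, and of the first time at which $J\geq(1-e^{-t^*}/2)d$. By \eqref{eq:tail} and Hoeffding's inequality, $\P(\tau\neq\ell)\leq e^{-cd}$. The variable $U:=\varphi(J(\tau))$ is bounded, and $\varphi(J(t))-t$ is a martingale up to time $\tau$. Hence
\begin{equation}\label{eq:U}
\E[R'(k)]=\E[\ell]=\E[U]+o(1/d).
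\end{equation}
Moreover, $U-x\to0$ in probability by the previous step.

Consider the process
$$X(t):=\eta-\bar\nu+D\varphi(J(t))-M(t)+\Xi(t)-yJ(t),\qquad t\leq\tau.$$
At rate $d-J$ a new child is drawn, and $X$ jumps by $\frac{J+1}{d-J}+\xi-y$, where $\xi$ is a fresh copy of $R(1)$. At rate $J+1$ it jumps by $-1$. So $X$ is a centered martingale, and
$$\E[X(\tau)^2]=\Var\eta+\E\int_0^\tau\Big(\frac{D(J(t)+1)}{d-J(t)}+(d-J(t))\Var R(1)\Big)\,dt.$$
The integrand divided by $d$ is bounded, and differs from $e^t-1+e^{-t}\Var R(1)$ by a quantity tending to $0$ in probability. Thus $\E[X(\tau)^2]=(W+o(1))d$.

The quadratic variation of $X-X(0)$ is at most $CM(t^*)+2\sum_iR^i(1)^2$, whose second moment is $O(d^2)$. Also $\E[X(0)^4]=O(d^2)$, by \eqref{eq:subP} with $\theta=\pm d^{-1/2}$. The Burkholder--Davis--Gundy inequality gives $\E[X(\tau)^4]=O(d^2)$.

On the event $\{\tau=\ell\}$, equation \eqref{eq:balance} reads $DU-yJ(\tau)=X(\tau)+k+\bar\nu+\Delta(\tau)$. Using \eqref{eq:phi2}, we see that $Z:=d\,(\Phi_y(U)-1/e)$ satisfies
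$$Z=X(\tau)+k+\kappa+\Delta(\tau)-U+\tfrac12y(1-e^{-U})+o(1)\qquad\text{in }L^2.$$
Compare $\Delta(\tau)$ with $\Delta(x\pm\varepsilon)$. By \eqref{eq:Delta2}, \eqref{eq:lln} and the Lipschitz bound on $g$, we get $\E[\Delta(\tau)]=g(x)+o(1)$. Therefore
$$\E[Z]=k+\kappa+g(x)-x+\tfrac12y(1-e^{-x})+o(1).$$
By \eqref{eq:Delta2}, $(Z-X(\tau))/\sqrt d\to0$ in $L^2$. So $Z^2/d$ is uniformly integrable as $d\to\infty$, with mean $W+o(1)$.

The two convexity bounds on $\Phi_y$ show that $|U-x|\leq C|Z|/d$. Taylor's formula at $x$ then gives
$$d\,(U-x)=\zeta Z-\tfrac12\zeta^3ye^{-x}\,\frac{Z^2}d+O\Big(|U-x|\,\frac{Z^2}d\Big).$$
The last term has expectation $o(1)$. Taking expectations and using \eqref{eq:U} proves (b).

\smallskip\noindent\textbf{Proof of (c).}
Only the second inequality of \eqref{eq:reg} remains. For any $k\geq1$, optional stopping gives $\E[M(\ell)]=D\,\E[\ell]$ and $\E[\Xi(\ell)]=y\,\E[J(\ell)]$. By \eqref{eq:balance}, Lemma~\ref{lem:urn} and \eqref{eq:Delta1},
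$$D\,\Phi_y(\E[\ell])\leq k+\bar\nu+C(1+k/d).$$
Since $\Phi_y(u)\geq1/e+(u-x)/\zeta$ and $\zeta<1.6$, this gives $\E[R'(k)]\leq x+(2k+C)/d$ for large $d$. By (b), $\E[R'(1)]\geq x-C/d$. Hence $\E[R'(k)-R'(1)]\leq3k/d$ for all $k$ above some constant. For the finitely many smaller values of $k$, (b) gives
\begin{equation}\label{eq:incr}
d\,\E[R'(k)-R'(1)]=\zeta\,(k-1)+o(1),
\end{equation}
which is less than $3k$.
\end{proof}

\subsection{Iteration and transience}
Let $y_n:=\E[R_n(1)]$, and let $n_0\leq\infty$ be the first $n$ with $y_n>Y$.

\begin{lemma}\label{lem:iter}
For $d$ large enough, $n_0=\infty$ if $\kappa<\kappa_c$, and $n_0<\infty$ if $\kappa>\kappa_c$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:step} and induction from $R_0\equiv0$, the function $R_n$ is regular for all $n<n_0$, and
\begin{equation}\label{eq:iter}
y_{n+1}=F(y_n)+O(1/d)\qquad\text{uniformly in }n<n_0.
\end{equation}
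Suppose that $n<n_0$ and $|y_n-1|\leq\delta$, with $\delta$ small. Then $n\geq1$, and both $y_{n-1}$ and $x=F(y_n)$ are close to $1$. Apply the proposition to $R_{n-1}$. Part (a) gives $\Var R_n(1)=y_n+o(1)$. By \eqref{eq:incr} and dominated convergence, the function $g$ associated with $R_n$ satisfies
$$g(x)=\zeta(y_{n-1})(x-1+e^{-x})+o(1).$$

Now apply the proposition to $R_n$. Up to errors that vanish as $d\to\infty$ and then $\delta\to0$, we have $g(x)=\frac1{e-1}$ and $W=\sigma^2+e-1-\frac1e$, so
$$1+\Gamma=\frac1{e-1}+\frac{e-1}{2e}-\frac{e}{2(e-1)^2}\Big(\sigma^2+e-1-\frac1e\Big)=-\kappa_c.$$
Thus we can fix $\delta>0$ with the following property for large $d$: when $|y_n-1|\leq\delta$, the number $d\,(y_{n+1}-F(y_n))$ has the sign of $\kappa-\kappa_c$ and is bounded away from $0$.

Let $\kappa<\kappa_c$ and suppose that $y_n\leq1$. If $y_n\geq1-\delta$, then $y_{n+1}<F(y_n)\leq1$. Otherwise, $y_{n+1}\leq F(1-\delta)+O(1/d)<1$. By induction, $y_n\leq1$ for all $n$.

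Let $\kappa>\kappa_c$. When $|y_n-1|\leq\delta$, we have $y_{n+1}\geq y_n+c/d$ for some $c>0$. On the rest of $[0,Y]$, the same bound follows from \eqref{eq:F} and \eqref{eq:iter}. Hence $n_0<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $\kappa<\kappa_c$]
All the $R_n$ are regular. The bound \eqref{eq:tail} also holds with $\eta=0$, so the sequence $(V_n)$ is tight by Proposition~\ref{prop:rec}(b). Its increasing limit $V$ is therefore finite a.s.
\end{proof}

\subsection{Recurrence}\label{sec:rec}
For fixed $d$, the expansion above does not apply to arbitrarily large $y_n$. Once the bottleneck at $y=1$ has been passed, we conclude with a version of the Poisson bootstrap of \cite{HJJ16,JJ16}, using the generating function order of \cite{JJ18}. For an $\N$-valued variable $Q$, write $Q\succeq\lambda$ if
$$\E[(1-s)^Q]\leq e^{-\lambda s}\qquad\text{for all }s\in[0,1].$$
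By \eqref{eq:subP}, $\eta\succeq\bar\nu$.

Place sleeping frogs on generations $0,\ldots,m-1$ of the branch at $v$, and nowhere else. Wake those lying on an independent uniform ray from $v$ inside the branch, and let all active frogs walk on $\widehat\T$. Let $Q_m$ be the number of frogs that are woken and converge to an end outside the branch.

Given $Q_m$, the ends of these frogs are independent and uniform among the ends outside the branch. Indeed, we may apply to each trajectory an independent uniform automorphism of $\widehat\T$ that fixes the branch pointwise. This changes neither the law of the trajectories nor the set of frogs counted.

\begin{proposition}\label{prop:boot}
If $\kappa>\kappa_c$ and $d$ is large enough, then $Q_m\succeq400+(m-n_0)/6$ for all $m\geq n_0$.
\end{proposition}
\begin{proof}
For $m=n_0$, use only the fact that the frogs at $v$ are woken. By Proposition~\ref{prop:rec}(a) with $R=R_{n_0-1}$, at least $N_0(\ell(0))$ frogs reach $v^0$. Each then converges to an end outside the branch with probability $d/D$, independently. Here $x=y_{n_0}+O(1/d)\geq699$, so Proposition~\ref{prop:step}(a) gives
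$$\E[e^{-Q_{n_0}}]\leq e^{-699(1-1/e)}+o(1)\leq e^{-400}.$$
Since $\E[(1-s)^Q]\leq\E[e^{-Q}]^s$ by Jensen's inequality, $Q_{n_0}\succeq400$.

Now suppose that $Q_m\succeq\lambda$ with $\lambda\geq400$. Define a random directed graph on a source and the nodes $0,\ldots,d$, all choices being independent.
\begin{itemize}
\item The source sends one arrow to a uniform node of $\{1,\ldots,d\}$, called the first node. It also sends $\eta$ arrows to uniform nodes of $\{0,\ldots,d\}$.
\item Each node $i\geq1$ sends a number of arrows distributed as $Q_m$ to uniform nodes of $\{0,\ldots,d\}\setminus\{i\}$.
\end{itemize}
Let $Q^\sharp$ count the arrows to $0$ sent by the source or by nodes reachable from it. Then $Q_{m+1}$ stochastically dominates $Q^\sharp$. Indeed, the first arrow stands for the initial ray, and each other arrow records the direction, seen from $v$, of the end of a woken frog. When an arrow first reaches $i\geq1$, a uniform ray from $v^i$ is woken, independently of the frogs of that branch. The branch then produces a fresh copy of $Q_m$.

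Mark each arrow to $0$ with probability $s$. Then $\E[(1-s)^{Q^\sharp}]$ is the probability that no marked arrow is reachable. Condition on everything except the targets and marks of the $q$ arrows of one node, or of the $q=\eta$ arrows of the source. The conditional probability is either $0$ or $(1-r)^q$, with $r\in[0,1]$ not depending on $q$. Hence it can only increase on average when the numbers of arrows are replaced, one at a time, by Poisson variables with means $\lambda$ and $\bar\nu$.

After this replacement, arrows with different targets are independent. Let $j$ be the number of unreachable nodes in $\{1,\ldots,d\}$. Since $\bar\nu/D\geq1/3$,
\begin{equation}\label{eq:boot}
\E[(1-s)^{Q_{m+1}}]\leq\E\big[e^{-s(1/3+\lambda(d-j)/d)}\big]\leq\Big(e^{-1/3-\lambda}\,\E[e^{\lambda j/d}]\Big)^s.
\end{equation}

Among the $d-1$ nodes other than $0$ and the first node, let $a$ be the number that receive an arrow from the source or from the first node. Each is missed independently with probability at most $e^{-1/3-\lambda/d}$. Since $j\leq d-1-a$,
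$$\E\big[e^{\lambda j/d}\ind{a<d/20}\big]\leq\sum_{i<d/20}\binom{d-1}ie^{-(d-1-i)/3}\leq(20e)^{d/20}e^{-(0.95d-1)/3}.$$
This tends to $0$, uniformly in $\lambda$. If $a\geq d/20$, each remaining node is missed by these $a$ nodes independently with probability at most $e^{-\lambda/20}$. For $d\geq40$, we get
$$\E\big[e^{\lambda j/d}\ind{a\geq d/20}\big]\leq\big(1+e^{-\lambda/20}(e^{\lambda/d}-1)\big)^d\leq\exp\big(\lambda e^{-\lambda/40}\big)\leq e^{0.02}.$$
So $\E[e^{\lambda j/d}]\leq e^{1/6}$ for large $d$, and \eqref{eq:boot} gives $Q_{m+1}\succeq\lambda+1/6$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\kappa>\kappa_c$. The initial frog visits a uniform ray from some child $v$ of the root, and every frog counted by $Q_m$ in the branch at $v$ visits the root. By Lemma~\ref{lem:free}, $V$ stochastically dominates $Q_m$ for every $m$. Hence $V=\infty$ a.s. For Poisson laws we have $\sigma^2=1/e$, and taking $\kappa=\kappa_c\pm\varepsilon$ gives the expansion of $\mu_c(d)$.
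\end{proof}

\section{Asymptotic behavior of the cover time}\label{sec:cover}

From now on, $d$ is large and fixed, and constants may depend on it.

\subsection{Mean local times in a finite branch}
Assume that $\bar\nu\leq d/e-5/4$, and set
$$\alpha:=\bar\nu+D(1-2/e),\qquad\beta:=D(1-1/e).$$
We will weight the generations geometrically, with a ratio $z$ such that
\begin{equation}\label{eq:z}
\alpha<1/z<\beta-dz.
\end{equation}
For large $d$, this holds when $1/z=\beta-8/5$. Indeed, $\beta-\alpha\geq5/4+1/e>8/5$, while $dz\to e/(e-1)<8/5$. Since the inequalities are strict, we can fix two solutions of \eqref{eq:z} with $\frac3{2d}<z_1<z_2<1$.

Consider a finite branch at $v$ with generations $0,\ldots,h$, in which frogs are reflected at the leaves and removed when they exit. A \emph{feeding} is a rule that, at each time, puts at $v$ a number of active frogs depending on the earlier exits. We require at least one frog at time $0$, and a finite mean number up to any given time. Fix a feeding and a time $t$. Summing over the branches rooted at generation $k$, let
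\begin{itemize}
\item $p_k$ be the mean number of those branches visited by time $t$;
\item $I_k$ and $O_k$ be the mean numbers of entries and exits by time $t$.
\end{itemize}
In particular $p_0=1$, and $I_0$ counts the frogs supplied by the feeding. Set
$$\mathcal E_k(z):=O_k-p_k-zI_k.$$

\begin{lemma}\label{lem:lin}
For $k<h$ and $z\in\{z_1,z_2\}$,
\begin{align}
(\beta-dz)\,O_k&\leq\alpha p_k+I_k+\mathcal E_{k+1}(z),\label{eq:lin1}\\
\mathcal E_k(z)&\leq z\,\mathcal E_{k+1}(z)-(1-\alpha z)p_k.\label{eq:lin2}
\end{align}
Moreover, if $1\leq K\leq h$ and $\mathcal E_K(z_1)\leq0$, then
\begin{equation}\label{eq:lin3}
p_K\leq Cz_2^{-K}(1+I_0).
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:urn} to the jumps made by time $t$ from each vertex of generation $k$. Their mean total number is $DO_k$, and
$$I_{k+1}=dO_k,\qquad p_{k+1}\leq D(1-2/e)p_k+DO_k/e.$$
A frog leaving a vertex either arrived there or was woken there, and $\eta_u$ is independent of the first visit time of $u$. Hence
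$$DO_k\leq\bar\nu p_k+I_k+O_{k+1}.$$
Substituting $O_{k+1}=\mathcal E_{k+1}(z)+p_{k+1}+zI_{k+1}$ gives \eqref{eq:lin1}. Then \eqref{eq:lin2} follows from \eqref{eq:z}.

If $\mathcal E_K(z_1)\leq0$, then $\mathcal E_K(z_2)\leq0$. Iterating \eqref{eq:lin2} gives
$$-1-z_2I_0\leq\mathcal E_0(z_2)\leq-(1-\alpha z_2)z_2^{K-1}p_{K-1}.$$
Since $p_K\leq dp_{K-1}$, this proves \eqref{eq:lin3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}\label{sec:slow}
Let $\mathcal H(h,T)$ be the statement that, in the branch of height $h$, we have $O_0\leq1+z_1I_0$ for every feeding and every $t\leq T$. Following the scheme of \cite{HJJ19}, we double $T$ by adding $O(\log T)$ generations.

\begin{lemma}\label{lem:double}
There exists $C_0$ such that the following holds for all $T\geq1$. If $\mathcal H(h,T)$ is true and $4T\leq d^{h-1}$, then $\mathcal H(h+K,2T)$ is true for all integers $K\geq C_0\log(2T)$.
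\end{lemma}
\begin{proof}
We start with a crude bound for the branch of height $h$, valid for any feeding and any $t\leq2T$:
\begin{equation}\label{eq:crude}
O_0\leq2T\bar\nu+z_1I_0.
\end{equation}
Let $P$ be the kernel of the walk on the branch with $v^0$ added as a leaf. By reversibility, $\sum_uP^s(u,v^0)\leq1$ for each $s$. So the mean number of initially sleeping frogs that exit within their first $2T$ steps is at most $2T\bar\nu$. A frog put at $v$ exits before reaching the leaves with probability at most $1/d$. After each visit to the leaves, it exits before the next such visit with probability at most $d^{-h}$. Since $1/d+2Td^{-h}\leq z_1$, we obtain \eqref{eq:crude}.

Now feed a branch of height $h+K$, let $t\leq2T$, and set $t':=\min(t,T)$. Primes denote quantities at time $t'$. Let $u$ be a vertex of generation $K$, and condition on all the urns and sleeping frogs outside the branch at $u$. Then the first visit time of $u$ is determined, and from that time on the branch at $u$ receives a feeding. So $\mathcal H(h,T)$ gives $\mathcal E'_K(z_1)\leq0$, and \eqref{eq:lin3} gives $p_K'\leq Cz_2^{-K}(1+I_0)$.

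At time $t$, use \eqref{eq:crude} for the branches of generation $K$ visited by time $t'$, and $\mathcal H(h,T)$ for those visited later. This gives $\mathcal E_K(z_1)\leq2T\bar\nu p'_K$. By \eqref{eq:lin2},
$$\mathcal E_1(z_1)\leq\delta\,(1+I_0),\qquad\text{where }\delta:=CT(z_1/z_2)^K.$$
Finally, \eqref{eq:lin1} gives
$$O_0\leq\frac{\alpha+\delta+(1+\delta)I_0}{\beta-dz_1}.$$
The inequalities \eqref{eq:z} are strict, so this is at most $1+z_1I_0$ once $\delta$ is below a positive constant. This is the case if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
By time $1$ we have $O_0\leq(\bar\nu+I_0)/D$, so $\mathcal H(2,1)$ holds. By Lemma~\ref{lem:double} and induction, $\mathcal H(h,2^m)$ holds for $m\geq1$ and all $h\geq Cm^2$. The condition $4T\leq d^{h-1}$ persists because each doubling adds at least one generation.

Let $K=\lfloor n/2\rfloor$ and $T=\lceil e^{c\sqrt n}\rceil$. If $c$ is small and $n$ is large, both $\mathcal H(n-1,T)$ and $\mathcal H(n-1-K,T)$ hold. In $\T^{\leq n}$, let $I$ and $O$ be the mean total numbers of entries and exits, by time $T$, of the $d$ branches at the children of the root. Then $I\leq1+O$ and $O\leq d+z_1I$, so $I$ and $O$ are bounded uniformly in $n$.

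By \eqref{eq:lin3}, applied conditionally to each of these branches, the mean number of vertices of depth $K+1$ visited by time $T$ is at most $Cz_2^{-K}$. Hence
$$\P(\mathcal C_n\leq T)\leq C(dz_2)^{-K}\longrightarrow0.$$
The models on $\T$ and on $\T^{\leq n}$ coincide up to time $n$, so the bound on $O$ also gives $\E[V]<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fast}}
By monotonicity, we may take the mean equal to $d/e$. Split the sleeping frogs into two independent Poisson families: \emph{main} frogs with density $d/e-1/20$, and \emph{reserve} frogs with density $1/20$. Since $-1/20>-\frac1{2e(e-1)}$, Proposition~\ref{prop:boot} applies to the main frogs. Set
$$m:=n_0+\lceil12d\log n\rceil,\qquad r:=\lceil2\log_dn\rceil,\qquad t_1:=n^2(n+1)d^{m+1}.$$

For a vertex $w$ with $|w|\leq n-m$, run the free model on $\T^{\leq n}$ using only the main frogs of the branch at $w$, those at $w$ being active at time $0$. If $w=o$, start with the initial frog instead. Let $S_w$ be the set of descendants of $w$ at depth $n-m$ that are visited by time $t_1$. Call $w$ \emph{good} if $S_w$ contains at least half of these descendants.

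By Lemma~\ref{lem:free}, the true model visits all of $S_w$ at most $t_1$ steps after it visits $w$. Vertices with disjoint branches are good independently.

\begin{lemma}\label{lem:good}
As $n\to\infty$, the root is good with probability $1-o(1)$. For large $n$, every $w$ with $|w|\leq n-m$ is good with probability at least $1/2$.
\end{lemma}
\begin{proof}
With probability at least $3/4$, and with probability $1$ if $w=o$, some frog active at time $0$ converges to an end in the branch at $w$. Condition on this event. The first such frog visits a uniform ray from $w$. Fix a descendant $u$ of $w$ at depth $n-m$, and let $\pi$ be the path from $w$ to $u$.

If the ray misses $u$, it leaves $\pi$ at some vertex $a$ and continues as a uniform ray in a side branch. The first $m$ generations of this side branch lie in $\T^{\leq n}$ and produce a copy of $Q_m$. The probability that none of these frogs has its end beyond the next vertex of $\pi$ is
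$$\E[(1-1/d)^{Q_m}]\leq e^{-(m-n_0)/(6d)}\leq n^{-2}.$$
Otherwise we get a new uniform ray, starting from the vertex after $a$ on $\pi$, and we repeat. Each side branch is used at most once. So with probability at least $1-1/n$, the vertex $u$ is reached by a chain of frogs starting from $w$ or from the first $m$ generations of the side branches of $\pi$.

Such a chain needs at most $(n+1)d^{m+1}$ links. Each walk of the free model visits $\T^{\leq n}$ after its first $n^2$ steps with probability at most $e^{-cn^2}$, and there are $O(d^n)$ frogs on average. So with probability $1-o(1)$, all links take at most $n^2$ steps. Hence $u\in S_w$ with conditional probability $1-o(1)$, uniformly in $u$ and $w$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Let $s:=n^2d^mD^{3r}$, $h_0:=\lceil\log_ds\rceil=O(\log n)$ and $t_2:=sn^2+3r$. We claim that, for some $t_3=n^{O(1)}$, the following events all hold with probability $1-o(1)$.
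\begin{enumerate}
\item[(i)] The root is good, and every vertex of depth at most $n-h_0-r$ has a good descendant $r$ generations below it.
\item[(ii)] For every good $w$ with $|w|\leq n-h_0$ and every $u$ within distance $3r$ of $w$, some reserve frog starting in $S_w$ hits $u$ in its first $t_2$ steps.
\item[(iii)] Every $u$ with $|u|>n-h_0$ is hit by some reserve frog starting at depth $n-h_0$, in its first $t_3$ steps.
\end{enumerate}

Claim (i) follows from Lemma~\ref{lem:good} and a union bound, since each vertex has $d^r\geq n^2$ independent chances.

For (ii), let $h=n-|w|\geq h_0$. From any vertex of the branch at $w$, a walk on $\widehat\T$ hits $w$ within $n^2$ steps with probability at least $d^{-h}-e^{-cn^2}\geq d^{-h}/2$. Deleting excursions shows that the same is true on $\T^{\leq n}$. The walk stays in the branch until it hits $w$, and $s\leq d^h$. So it hits $w$ within $sn^2$ steps with probability at least $sd^{-h}/4$. It then goes straight to $u$ with probability at least $D^{-3r}$. Given the main frogs, the number of successful reserve frogs is therefore Poisson, with mean at least
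$$\frac1{20}\cdot\frac{d^{h-m}}2\cdot\frac{sd^{-h}}4\cdot D^{-3r}=\frac{n^2}{160}.$$
A union bound over the pairs $(w,u)$ proves (ii).

For (iii), let $a$ be the ancestor of $u$ at depth $n-h_0-r$. By gambler's ruin, a walk started in the branch at $a$ hits $u$ before $a^0$ with probability at least $1/(h_0+r+1)$. This branch has $n^{O(1)}$ vertices, so the hitting time of $a^0$ has mean $n^{O(1)}$. Hence, for a suitable $t_3=n^{O(1)}$, the walk hits $u$ within $t_3$ steps with probability at least $c/\log n$. The branch has $d^r\geq n^2$ vertices at depth $n-h_0$, so the failure probability is at most $\exp(-c'n^2/\log n)$. A union bound over $u$ proves (iii).

On these events, we check by induction on $k\leq n-h_0-r$ that all vertices of depth at most $k+r$ are visited by time $(k+1)(t_1+t_2)$. For $k=0$, apply (ii) to the root. Now assume the statement for $k$, and let $u$ have depth $k+r+1$. By (i), the ancestor of $u$ at depth $k$ has a good descendant $w$ at depth $k+r$. This vertex has already been visited and is within distance $2r+1\leq3r$ of $u$. By (ii), $u$ is visited at most $t_1+t_2$ steps later.

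So all vertices of depth at most $n-h_0$ are visited by time $n(t_1+t_2)$. By (iii), $\mathcal C_n\leq n(t_1+t_2)+t_3=n^{O(1)}$.
\end{proof}

\end{document}
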